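\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cc}{\text{\rm -c}}
\newcommand{\sg}{\text{\rm -s}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\sing}{\mathrm{sing}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
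\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Spectral averaging and the product of codimensions]{Spectral Averaging, Hausdorff Measures,\\ and the Product of Codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study averages $\int d\nu(t)\,\mu_t$ of spectral measures with respect to an arbitrary measure $\nu$. The setting includes the one-parameter subgroups of $SL_2(\bbR)$ and all trace class perturbations $H+tV$. We determine the mass that the average gives to small intervals, up to a logarithmic factor. It follows that local codimensions multiply whenever $\nu$ or $\mu_t$ has a local dimension. If $\nu$ is regular of dimension $\eta<1$, the averages of the $\kappa$-continuous and $\kappa$-singular parts are exactly the continuous and singular parts of the average in dimension $\kappa+\eta-\kappa\eta$. For Lebesgue measure we complete a partial result of Gesztesy and Makarov. Finally, singular averages of singular spectral measures are singular, and the trace class is the largest operator ideal with this property.
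\end{abstract}

\maketitle

\section{Introduction}\label{s1}

An average of spectral measures over a coupling constant tends to be more regular than the measures one starts with. Gesztesy and Makarov \cite[Theorems 3.14 and 3.17]{GM04} described this effect along one-parameter subgroups of $SL_2(\bbR)$. When integrated against Lebesgue measure, the absolutely continuous, singularly continuous, and pure point parts give the restrictions of one absolutely continuous measure to three invariant sets. For the finer decomposition with respect to Hausdorff measures they obtained a partial result \cite[Corollary 4.4]{GM04} and left the complete statement open. We supply that statement. Our main concern is the more general question of how much regularity is gained when the averaging measure is arbitrary and the perturbation need not have rank one.

The paper contains the following results:

\smallskip
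\noindent $\bullet$ Separate averaging of both parts of the Hausdorff decomposition, for every gauge function, in the setting of \cite{GM04}.\\
$\bullet$ A product formula for averages with respect to arbitrary measures, and the resulting formula for local dimensions.\\
$\bullet$ The exact Lebesgue decomposition of such averages, and their exact Hausdorff decomposition when the averaging measure is regular.\\
$\bullet$ Counterexamples in every operator ideal larger than the trace class.
\medskip

We first state the main results for perturbations. Let $H$ be self-adjoint in a separable Hilbert space, let $V=V^*$ be of trace class, and let $E_t$ be the spectral measure of $H+tV$. Let $\mu_t$ be the total variation of the signed measure $\tr(VE_t(\cdot))$. If $V\ge0$, one may instead take $\mu_t=(\phi,E_t(\cdot)\phi)$, for any $\phi$ in the smallest reducing subspace of $H$ containing $\ran(V)$. For a finite Borel measure $\nu$ on $\bbR$ put
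\[
\bar\mu=\int_\bbR d\nu(t)\,\mu_t .
\]

We write $I_r(x)=(x-r,x+r)$. The lower and upper limits of $\log\sigma(I_r(x))/\log r$ as $r\downarrow0$ are denoted by $\underline d_\sigma(x)$ and $\overline d_\sigma(x)$. If they agree, the measure $\sigma$ has a \emph{local dimension} at $x$. The parts of $\sigma$ that are continuous and singular with respect to $\kappa$-dimensional Hausdorff measure are $\sigma^{\kappa\cc}$ and $\sigma^{\kappa\sg}$. We call $\nu$ \emph{$\eta$-regular} if
\[
0<\liminf_{r\downarrow0}r^{-\eta}\nu(I_r(t))\le\limsup_{r\downarrow0}r^{-\eta}\nu(I_r(t))<\infty\quad\text{for $\nu$-a.e.\ $t$}.
\]
The Cantor measure is an example, with $\eta=\log2/\log3$.

\begin{theorem}\label{main}
$(i)$ For $\nu$-a.e.\ $t$ and $\mu_t$-a.e.\ $\lambda$ there is a constant $C$ such that, for small $\eps$ and with $r(\eps)=\eps/\mu_t(I_\eps(\lambda))$,
\begin{equation}\label{product}
C^{-1}|\log\eps|^{-10}\le
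\frac{\bar\mu(I_\eps(\lambda))}{\mu_t(I_\eps(\lambda))\,\nu(I_{r(\eps)}(t))}
\le C|\log\eps|^{10}.
\end{equation}
$(ii)$ At almost every such pair for which $\nu$ has a local dimension at $t$, or $\mu_t$ has one at $\lambda$,
\begin{equation}\label{codim}
\begin{split}
1-\underline d_{\bar\mu}(\lambda)&=\big(1-\underline d_\nu(t)\big)\big(1-\underline d_{\mu_t}(\lambda)\big),\\
1-\overline d_{\bar\mu}(\lambda)&=\big(1-\overline d_\nu(t)\big)\big(1-\overline d_{\mu_t}(\lambda)\big).
\end{split}
\end{equation}
$(iii)$ The singular and pure point parts of $\bar\mu$ are
\begin{equation}\label{leb}
\bar\mu^{\sing}=\int d\nu^{\sing}(t)\,\mu_t^{\sing},\qquad
\bar\mu^{\pp}=\int d\nu^{\pp}(t)\,\mu_t^{\pp}.
\end{equation}
$(iv)$ Let $\kappa\in[0,1]$, $\eta\in[0,1)$, and $\delta=\kappa+\eta-\kappa\eta$. If $\nu$ is $\eta$-continuous, then $\int d\nu(t)\,\mu_t^{\kappa\cc}$ is $\delta$-continuous. If $\nu$ is $\eta$-regular, then
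\begin{equation}\label{haus}
\bar\mu^{\delta\cc}=\int d\nu(t)\,\mu_t^{\kappa\cc},\qquad
\bar\mu^{\delta\sg}=\int d\nu(t)\,\mu_t^{\kappa\sg}.
\end{equation}
\end{theorem}

\begin{remark}
Some power of the logarithm is needed in \eqref{product} (Remark \ref{sharp}). The first identity in \eqref{leb} fails for some $V\ge0$ in every larger ideal. Each of \eqref{product}, \eqref{codim}, and \eqref{haus} fails in every Schatten class $\cB_p$ with $p>1$ (Theorem \ref{counter}).
\end{remark}

Here is the intuition behind \eqref{product}. A simple eigenvalue of $H+tV$ moves with velocity equal to its mass under $\tr(VE_t(\cdot))$. Suppose that a cluster of spectrum of mass $m$, lying in an interval of length $\eps$, behaves in the same way. It then stays in the interval for a time of order $\eps/m$ and contributes about $m\,\nu(I_{\eps/m}(t))$ to the average. The proof has to show that clusters do not leave sooner, and that the interval is not refilled too often.

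We turn to earlier work. Spectral averaging goes back to Javrjan \cite{Ja66} and, for trace class perturbations, to Birman and Solomyak \cite{BS75}. Parts of the Lebesgue decomposition were averaged separately by Aleksandrov \cite{Al87}, by del Rio, Simon, and Stolz \cite{DSS94}, and in \cite{GM04}. Azamov \cite{Az11} proved that the singular part of the Birman--Solomyak average has an integer-valued density. Matrix and operator versions of Aleksandrov's formula are due to Liaw and Treil \cite{LT20} and to Liaw, Saksman, and Treil \cite{LST26}. All these formulas concern Lebesgue measure.

Singular averaging measures appear in the work of del Rio, Jitomirskaya, Last, and Simon \cite{DJLS96}. For rank-one perturbations, Marx \cite{Ma11} showed that $\bar\mu$ is $\eta'$-continuous for all $\eta'<\eta$ if $\nu$ is $\eta$-continuous. The endpoint $\eta$ follows from the averaging estimates of Combes, Hislop, and Klopp \cite{CHK07}. Its counterpart for inner functions is due to Fern\'andez and Pestana \cite{FP92}. Together with the obvious bound $\kappa$, these results give the exponent $\max(\kappa,\eta)$, which is strictly smaller than $\delta$ for all $\kappa,\eta\in(0,1)$. We know of no earlier formula for the dimension of $\bar\mu$, even in rank one. The identities \eqref{leb}, by contrast, can be derived in rank one from L\"owner's lemma and the composition formula in \cite{DJLS96}, \cite{Ma11}. Averaging over several singular couplings is a different problem; see \cite{LPPS26}.

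Section \ref{s2} sets up the general framework. Section \ref{s3} settles the question left open in \cite{GM04}. Section \ref{s4}, the principal section, proves Theorem \ref{main} for general groups of M\"obius transformations. Section \ref{s5} contains the counterexamples.

\section{Preliminaries on M\"obius transformations and on Hausdorff measures}\label{s2}

Let $\cK$ be a separable complex Hilbert space. We write $\cB$, $\cB_1$, and $\cB_2$ for the bounded, trace class, and Hilbert--Schmidt operators in $\cK$. Unless stated otherwise, scalar measures are nonnegative, Borel, and locally finite. Lebesgue measure is denoted by $|\cdot|$. The positive constants $C,c$ may change from line to line.

\begin{hypothesis}\label{h1}
Let $\alpha=\alpha^*$, $\beta$, and $\gamma=\gamma^*$ belong to $\cB$, and put
\[
X=\begin{pmatrix}\beta&\alpha\\ \gamma&-\beta^*\end{pmatrix},\qquad
\begin{pmatrix}a_t&b_t\\ c_t&d_t\end{pmatrix}=e^{tX},\quad t\in\bbR.
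\]
Let $M_0\colon\bbC_+\to\cB$ be analytic, with $\Im M_0\ge0$ and $\Im M_0(i)\in\cB_1$. Assume that $c_tM_0(z)+d_t$ is boundedly invertible for all $(t,z)\in\bbR\times\bbC_+$. Define
\[
M_t=(a_tM_0+b_t)(c_tM_0+d_t)^{-1},\qquad Y_t=\Im M_t.
\]
\end{hypothesis}

\begin{lemma}\label{A2}
Assume Hypothesis \ref{h1}, and let $s,t\in\bbR$. At every $z\in\bbC_+$ the operator $D=c_sM_t+d_s$ is invertible, and
\begin{gather}
Y_t=D^*Y_{t+s}D,\label{law}\\
\big\|Y_{t+s}^{1/2}\,c_s\,Y_t^{1/2}\big\|\le1.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Let $\cJ=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $\cJ X$ and $X\cJ$ are self-adjoint,
\begin{equation}\label{symp}
e^{sX^*}\cJ e^{sX}=\cJ=e^{sX}\cJ e^{sX^*}.
\end{equation}
The group law gives $D=(c_{t+s}M_0+d_{t+s})(c_tM_0+d_t)^{-1}$ and $e^{sX}\binom{M_t}{1}=\binom{M_{t+s}}{1}D$. As $\binom{M}{1}^*\cJ\binom{M}{1}=2i\Im M$, the first identity in \eqref{symp} proves \eqref{law}. In particular, $Y_t\ge0$ and $Y_t(i)\in\cB_1$ for all $t$.

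The second identity shows that $d_sc_s^*$ is self-adjoint, so $\Im(Dc_s^*)=c_sY_tc_s^*$. Hence $T=D^{-1}c_s$ satisfies $\Im T=-TY_tT^*$, and $S=Y_t^{1/2}TY_t^{1/2}$ satisfies $\Im S=-SS^*$. Thus $\|S\|^2\le\|S\|$. By \eqref{law}, the left side of \eqref{key} equals $\|S\|$.
\end{proof}

For perturbations, \eqref{key} is a form of the two-weight $A_2$ condition used in \cite{LT20} and \cite{LST26} to extend the Aronszajn--Donoghue theorem \cite{Ar57}, \cite{Do65}.

Each $M_t$ has a Herglotz representation
\begin{equation}\label{rep}
M_t(z)=A_tz+B_t+\int_\bbR d\Omega_t(x)\Big(\frac1{x-z}-\frac{x}{1+x^2}\Big),
\end{equation}
where $A_t\ge0$ and the values of $\Omega_t\geq 0$ on bounded sets are of trace class. We put
\[
y_t=\tr Y_t,\qquad \omega_t=\tr\Omega_t,\qquad \rho_t=\tr(\gamma\Omega_t).
\]
Since $\cB_1$ is a separable dual space, $d\Omega_t=W_t\,d\omega_t$ with a $\cB_1$-valued density $W_t\ge0$ of trace one. The signed measure $\rho_t$ has total variation $d|\rho_t|=|\tr(\gamma W_t)|\,d\omega_t$.

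The matrix elements of $\Omega_t$ are vaguely continuous in $t$. Hence $\Omega_t(I_\eps(\lambda))$ is a Borel function of $(t,\lambda)$. It is also left-continuous in $\eps$, so limits and suprema in $\eps$ can be taken over the rationals. This gives the measurability of the sets and functions used below.

\begin{example}\label{ex}
$(i)$ Let $\dim\cK<\infty$ and $\Im M_0(i)>0$. Then Hypothesis \ref{h1} holds for every $X$, because $(c_tM_0(z)+d_t)e=0$ and \eqref{symp} imply $(e,Y_0(z)e)=0$. The setting of \cite{GM04} is $\cK=\bbC$, $\beta\in\bbR$, $\gamma\ne0$.

$(ii)$ Let $H$ be self-adjoint in $\cK$, let $V=V^*\in\cB$, and put $K=|V|^{1/2}$. Assume $K(H-i)^{-1}\in\cB_2$, which holds in particular for $V\in\cB_1$. Take $\alpha=\beta=0$, $\gamma=\operatorname{sgn}V$, and $M_0(z)=K(H-z)^{-1}K$. By the resolvent identity, $1+t\gamma M_0(z)$ has the inverse $1-t\gamma K(H+tV-z)^{-1}K$, and
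\[
M_t(z)=K(H+tV-z)^{-1}K,\qquad \Omega_t=KE_tK.
\]
If $V\in\cB_1$, then $\rho_t=\tr(VE_t(\cdot))$. The smallest reducing subspace of $H+tV$ containing $\ran(V)$ does not depend on $t$. If $V\ge0$ and $\rho_t(\Delta)=0$, then $E_t(\Delta)$ vanishes on this subspace. So $(\phi,E_t(\cdot)\phi)\ll\rho_t$ for every $\phi$ in it.
\end{example}

By a \emph{gauge} we mean a nondecreasing function $g\colon(0,\infty)\to(0,\infty)$ such that $g(r)/r$ is nonincreasing. Let $h^g$ be the associated Hausdorff measure. For $g(r)=r^\kappa$ we write $\kappa$ in place of $g$. A measure is $g$-continuous if it vanishes on $h^g$-null sets, and $g$-singular if it is carried by one. In particular, every measure is $0$-continuous. The theorem of Rogers and Taylor \cite[Theorem 67]{Ro98} states that
\[
Z_g(\sigma)=\Big\{x\in\bbR\,\Big|\,\limsup_{\eps\downarrow0}\sigma(I_\eps(x))/g(\eps)=\infty\Big\}
\]
is $h^g$-null and that $\sigma$ is $g$-continuous on its complement. Thus $\sigma^{g\sg}$ and $\sigma^{g\cc}$ are the restrictions of $\sigma$ to $Z_g(\sigma)$ and to its complement.

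We also use the standard differentiation theorems \cite[Ch.~2]{Mat95}. If $\sigma_1\ll\sigma_2$, then $\sigma_1(I_\eps(x))/\sigma_2(I_\eps(x))$ tends to $(d\sigma_1/d\sigma_2)(x)\in(0,\infty)$ for $\sigma_1$-a.e.\ $x$. Bochner integrable densities, such as $W_t$, are recovered in the same way, with convergence in norm. The limit of $\sigma(I_\eps(x))/\eps$ lies in $(0,\infty]$ for $\sigma$-a.e.\ $x$ and is infinite for $\sigma^{\sing}$-a.e.\ $x$. The last statement also holds along dyadic intervals.

Let $y(z)=A\Im z+\int d\sigma(x)\,\Im\big((x-z)^{-1}\big)$ be a nonnegative harmonic function. We call $\sigma$ its boundary measure. For fixed $\lambda$, $t$ and $0<\eps\le1$, the bound $|x-\lambda-i\eps|\ge\max(|x-\lambda|,\eps)$ and Fubini's theorem give the upper estimates in
\begin{gather}
\frac{\sigma(I_\eps(\lambda))}{2\eps}\le y(\lambda+i\eps)\le C\eps+2\eps\int_\eps^1\frac{dR}{R^3}\,\sigma(I_R(\lambda)),\label{poisson}\\
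\|M_t(\lambda+i\eps)\|\le C+\int_\eps^1\frac{dR}{R^2}\,\omega_t(I_R(\lambda)).\label{cauchy}
\end{gather}
The lower estimate is immediate. Since $g(R)\le(R/\eps)g(\eps)$ for $R\ge\eps$, \eqref{poisson} implies the following criterion (see \cite{DJLS96} for power gauges):
\begin{equation}\label{crit}
\lambda\in Z_g(\sigma)\quad\text{if and only if}\quad
\limsup_{\eps\downarrow0}\frac{\eps\,y(\lambda+i\eps)}{g(\eps)}=\infty .
\end{equation}

The next two lemmas, proved by standard real-variable arguments, describe typical points. Put $\ell(r)=1+|\log r|$.

\begin{lemma}\label{doubling}
Let $\sigma$ be a measure on $\bbR$. For $\sigma$-a.e.\ $x$ and every $R_0>0$ there is a constant $C$ such that
\[
\sigma(I_R(x))\le C\ell(r)^3\,(R/r)\,\sigma(I_r(x)),\qquad 0<r\le R\le R_0.
\]
\end{lemma}

\begin{proof}
It suffices to treat $R_0=1$ and $x\in\Lambda=[-N,N)$, $N\in\bbN$. Let $r=2^{-j}$ and $R=2^{-k}$ with $0\le k\le j$. Divide $\Lambda$ into half-open intervals $J$ of length $r$, and let $J^R$ be the $R$-neighborhood of $J$. For $x\in J$ one has $J\subset I_r(x)$ and $I_R(x)\subset J^R$. Hence
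\[
\int_\Lambda d\sigma(x)\,\frac{r\,\sigma(I_R(x))}{R\,\sigma(I_r(x))}
\le\frac rR\sum_J\sigma(J^R)\le C\sigma([-N-1,N+1]).
\]
Multiply by $(1+j)^{-3}$ and sum over $0\le k\le j$. The sum is finite, which proves the claim for dyadic radii. The general case follows by monotonicity.
\end{proof}

\begin{lemma}\label{scales}
Assume Hypothesis \ref{h1}. For every $t$ and $\omega_t^{\sing}$-a.e.\ $\lambda$,
\begin{equation}\label{nontan}
\liminf_{\eps\downarrow0}\|M_t(\lambda+i\eps)\|/y_t(\lambda+i\eps)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=[-N,N)$ and $\cN(\lambda)=\sup\{\|M_t(x+i\eps)\|\mid|x-\lambda|\le\eps\le1\}$. The nontangential maximal function of the Cauchy integral of a Hilbert-space-valued measure of finite variation belongs to weak $L^1$. This is the classical Calder\'on--Zygmund estimate (cf.\ \cite[Ch.~I]{St93}). Apply it to the $\cB_2$-valued measure $\Omega_t$ on $[-N-2,N+2]$. The remaining terms in \eqref{rep} are bounded on the cones in question, so
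\[
|\{\lambda\in\Lambda\mid\cN(\lambda)>R\}|\le C/R,\qquad R>0.
\]

For an integer $R>\omega_t(\Lambda)$, consider the maximal dyadic intervals $J\subset\Lambda$ with $\omega_t(J)>R|J|$. They cover $\omega_t^{\sing}$-almost all of $\Lambda$. They satisfy $|J|<\omega_t(\Lambda)/R<1$ and, by maximality, $\omega_t(J)\le2R|J|$. Given $L>0$, those contained in $\{\cN>LR\}$ therefore have total $\omega_t$-measure at most $2C/L$. If $\lambda$ lies in any other $J$ and $\eps=|J|$, then
\[
\|M_t(\lambda+i\eps)\|\le LR\le2L\,y_t(\lambda+i\eps).
\]
Let $R\to\infty$. By Fatou's lemma, the lower limit in \eqref{nontan} exceeds $2L$ on a subset of $\Lambda$ of $\omega_t^{\sing}$-measure at most $2C/L$. Now let $L\to\infty$.
\end{proof}

\section{Invariant sets and averaging with respect to Lebesgue measure}\label{s3}

In this section $\cK=\bbC$, $\beta\in\bbR$, $\gamma\ne0$, $M_0$ maps $\bbC_+$ into $\bbC_+$, and $\mu_t=\omega_t$. By \cite[Lemma 3.11]{GM04}, which builds on \cite{Ar57}, \cite{Do65}, \cite{SW86}, there is a Borel set $\cS=\cS(M_0)$ such that $\mu_t^{\sco}$ is the restriction of $\mu_t$ to $\cS$ for every $t$. It contains no point at which $M_0$ has a normal limit in $\bbC_+$.

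Let $M\colon\bbC_+\to\bbC_+$ be analytic and let $g$ be a gauge. We define $\cZ_g(M)$ as the set of all $\lambda$ such that $M(\lambda)=\lim_{\eps\downarrow0}M(\lambda+i\eps)$ exists in $\bbR\cup\{\infty\}$ and
\begin{equation}\label{inv}
\limsup_{\eps\downarrow0}\frac{\eps}{g(\eps)}\cdot
\frac{\Im M(\lambda+i\eps)}{|M(\lambda+i\eps)-M(\lambda)|^2}=\infty.
\end{equation}
If $M(\lambda)=\infty$, the second fraction is to be read as $\Im M(\lambda+i\eps)$. The set $\cZ_g(M)$ is Borel.

\begin{lemma}\label{invariant}
One has $\cZ_g(\varphi\circ M)=\cZ_g(M)$ for all $\varphi\in\Aut(\bbC_+)$. For every $t$, the measure $\mu_t^{g\sg}$ is the restriction of $\mu_t$ to $\cZ_g(M_0)$.
\end{lemma}

\begin{proof}
The second fraction in \eqref{inv} is $\Im\psi(M(\lambda+i\eps))$, where $\psi\in\Aut(\bbC_+)$ sends $M(\lambda)$ to $\infty$. Two such automorphisms differ by an affine map. Replacing $M$ by $\varphi\circ M$ therefore multiplies the fraction by a positive number independent of $\eps$.

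The measure $\mu_t^{\ac}$ is $g$-continuous and is carried by $\{M_t(\lambda)\in\bbC_+\}$, which is disjoint from $\cZ_g(M_t)$. The measure $\mu_t^{\sing}$ is carried by $\{M_t(\lambda)=\infty\}$. On this set $Z_g(\mu_t)$ coincides with $\cZ_g(M_t)=\cZ_g(M_0)$, by \eqref{crit}.
\end{proof}

Put $\mu_{t_1,t_2}=\int_{t_1}^{t_2}dt\,\mu_t$. For finite $t_1<t_2$ this is the absolutely continuous measure of \cite[Theorem 3.3 and Lemma 3.6]{GM04}, whose density is given by the spectral shift function. If $\det(X)\le0$ we also allow infinite endpoints.

\begin{theorem}\label{lebav}
Let $g$ be a gauge and $\cZ=\cZ_g(M_0)$. For every Borel set $\Delta$,
\begin{equation}\label{four}
\int_{t_1}^{t_2}dt\begin{cases}\mu_t^{g\cc}(\Delta)\\ \mu_t^{g\sg}(\Delta)\\ \mu_t^{\sco,g\cc}(\Delta)\\ \mu_t^{\sco,g\sg}(\Delta)\end{cases}
\hspace{-3mm}=\,\begin{cases}\mu_{t_1,t_2}(\Delta\setminus\cZ)\\ \mu_{t_1,t_2}(\Delta\cap\cZ)\\ \mu_{t_1,t_2}((\Delta\cap\cS)\setminus\cZ)\\ \mu_{t_1,t_2}(\Delta\cap\cS\cap\cZ).\end{cases}
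\end{equation}
Moreover, with $\zeta=|\det(X)|^{1/2}$, the following hold.\\
$(i)$ If $\det(X)>0$ and $t_2=-t_1=\pi/(2\zeta)$, or if $\det(X)=0$ and $(t_1,t_2)=\bbR$, then $|\gamma|\mu_{t_1,t_2}$ is Lebesgue measure.\\
$(ii)$ If $\det(X)<0$, then $|\gamma|\mu_{-\infty,\infty}(\Delta)=|\Delta\cap\cR|$ for $\Delta\subset\cS\cup\cZ$, where
\[
\cR=\{\lambda\mid M_0(\lambda)\in\bbR,\ |\gamma M_0(\lambda)-\beta|>\zeta\}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{invariant} gives \eqref{four}. For the rest we compute as in \cite{GM04}. Write $e^{tX}=k(t)(1+\Theta(t)X)$, where $(k,\Theta)$ equals $(\cos\zeta t,\zeta^{-1}\tan\zeta t)$, $(1,t)$, or $(\cosh\zeta t,\zeta^{-1}\tanh\zeta t)$, according to the sign of $\det(X)$. In each case $\Theta'=k^{-2}$. With $m=\gamma M_0-\beta$ and $s=-1/\Theta$,
\[
|\gamma|\int dt\,\Im M_t(z)=\int\frac{d\Theta\,|\Im m(z)|}{|1+\Theta m(z)|^2}=\int\frac{ds\,|\Im m(z)|}{|s-m(z)|^2}.
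\]
Here $s$ runs over $\bbR$ in case $(i)$ and over $|s|>\zeta$ in case $(ii)$. This harmonic function is bounded by $\pi$. Its boundary measure $|\gamma|\mu_{t_1,t_2}$ therefore has density $\pi^{-1}$ times its boundary values. In case $(i)$ the function equals $\pi$. For $(ii)$, note that $m(\lambda)$ is real and different from $\pm\zeta$ for a.e.\ $\lambda\in\cS\cup\cZ$.
\end{proof}

\begin{remark}
For $g(r)=r^\kappa$, the last two lines of \eqref{four} are the statement asked for at the end of \cite{GM04}. The $\kappa$-singular part is included, no auxiliary set appears on the left, and \cite[Hypothesis 4.1]{GM04} is not needed. Our set $\cR$ differs from the one printed in the arXiv version of \cite{GM04}. It can be checked on $M_0(z)=z$, $\alpha=\gamma=1$, $\beta=0$, where $\mu_t$ is an atom at $-\coth t$.
\end{remark}

\section{Spectral averaging with respect to arbitrary measures}\label{s4}

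\begin{hypothesis}\label{h2}
Assume Hypothesis \ref{h1}. Let $\mu_t\ll|\rho_t|$, $t\in\bbR$, be measures such that $t\mapsto\mu_t(\Delta)$ is Borel for every Borel set $\Delta$. Let $\nu$ be a measure on $\bbR$ such that $\bar\mu=\int d\nu(t)\,\mu_t$ is locally finite. Denote by $\Pi$ the measure $d\nu(t)\,d\mu_t(\lambda)$ on $\bbR^2$.
\end{hypothesis}

By Example \ref{ex}, this covers both Theorem \ref{main} and the setting of Section \ref{s3}.

For a Borel set $B\subset\bbR^2$, let $\mu_t^B$ be the restriction of $\mu_t$ to $\{\lambda\mid(t,\lambda)\in B\}$. We call a bounded Borel set $B$ a \emph{cell} if there are $C_B,\eps_B>0$ such that
\begin{equation}\label{cell}
|t-t'|\,\big(\mu_t^B(J)\,\mu_{t'}^B(J)\big)^{1/2}\le C_B|J|
\end{equation}
for all $t,t'$ and all intervals $J$ with $0<|J|\le\eps_B$. Borel subsets of cells are cells. All our upper bounds rest on the following lemma.

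\begin{lemma}\label{cells}
Assume Hypothesis \ref{h2}. There are countably many cells whose union contains $(t,\lambda)$ for every $t$ and $\mu_t$-a.e.\ $\lambda$.
\end{lemma}

\begin{proof}
For every $t$ and $\mu_t$-a.e.\ $\lambda$, the operators
\[
Q_\eps(t,\lambda)=\Omega_t(I_\eps(\lambda))/\mu_t(I_\eps(\lambda))
\]
converge in $\cB_1$, as $\eps\downarrow0$, to a positive multiple $Q$ of $W_t(\lambda)$. Since $\mu_t\ll|\rho_t|$, we may assume $\tr(\gamma Q)\ne0$. Then $Q^{1/2}\gamma Q^{1/2}\ne0$.

As $c_s/s\to\gamma$ for $s\to0$, each such $Q$ has an open neighborhood $\cU$ in the positive cone of $\cB_1$ such that, for some $m\in\bbN$,
\begin{equation}\label{nbhd}
\big\|Q_1^{1/2}c_sQ_2^{1/2}\big\|\ge|s|/m,\qquad Q_1,Q_2\in\cU,\quad|s|\le1/m.
\end{equation}
Since $\cB_1$ is separable, countably many of these sets $\cU$ cover all such $Q$. For each of them, each integer $k$, and each $n\in\bbN$, let $B$ consist of those $(t,\lambda)\in[k/m,(k+1)/m]\times[-n,n]$ for which $Q_\eps(t,\lambda)\in\cU$ for all rational $\eps\in(0,1/n]$. These sets have the covering property. We show that each is a cell.

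Let $|J|\le1/(2n)$, and suppose the left side of \eqref{cell} is nonzero. Choose $\lambda,\lambda'\in J$ with $(t,\lambda),(t',\lambda')\in B$, and a rational $\eps\in(|J|,2|J|]$. Both $I_\eps(\lambda)$ and $I_\eps(\lambda')$ contain $J$ and lie in $I_{2\eps}(\lambda)$. Thus, with $z=\lambda+i\eps$,
\[
\mu_t^B(J)\,Q_\eps(t,\lambda)\le5\eps Y_t(z),\qquad
\mu_{t'}^B(J)\,Q_\eps(t',\lambda')\le5\eps Y_{t'}(z).
\]
The norm $\|P_1^{1/2}c_sP_2^{1/2}\|$ is monotone in each of $P_1,P_2\ge0$. Hence \eqref{nbhd} and \eqref{key}, with $s=t'-t$, give \eqref{cell} with $C_B=10m$.
\end{proof}

\begin{remark}\label{AD}
For a fixed cell, the sets $\{\lambda\mid\mu_t^B(I_\eps(\lambda))/\eps\to\infty\}$, $t\in\bbR$, are pairwise disjoint by \eqref{cell}. It follows that $|\rho_t|$ is orthogonal to a given singular measure for all but countably many $t$. For $V\ge0$ of trace class this is \cite[Theorem 1.2]{LST26}.

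For indefinite $V$ one cannot replace $|\rho_t|$ by $\omega_t$, either here or in Hypothesis \ref{h2}. Indeed, $H+tV=\left(\begin{smallmatrix}0&1&0\\1&0&t\\0&t&0\end{smallmatrix}\right)$ has $\omega_t(\{0\})=(1+t^2)^{-1}$ for every $t$.
\end{remark}

For the lower bounds we introduce, for $N\in\bbN$,
\[
\bar y_N=\int_{[-N,N]}d\nu(t)\,y_t,\qquad\bar\omega_N=\int_{[-N,N]}d\nu(t)\,\omega_t.
\]
By \eqref{law}, $y_t(i)$ is locally bounded in $t$. So $\bar y_N$ is a nonnegative harmonic function with boundary measure $\bar\omega_N$.

\begin{lemma}\label{lower}
Assume Hypothesis \ref{h2}. There is $c>0$, depending only on $X$, such that
\[
\bar y_N(z)\ge c\,y_t(z)\,\nu(I_r(t))\quad\text{if }|t|\le N-1\text{ and }0<r\le(1+\|M_t(z)\|)^{-1}.
\]
\end{lemma}

\begin{proof}
For $|s|\le1$ one has $\|c_s\|\le C|s|$ and $\|d_s\|\le C$. Thus $\|c_sM_t(z)+d_s\|\le2C$ for $|s|<r$, and \eqref{law} gives $y_t(z)\le4C^2y_{t+s}(z)$. Integrate over $t+s\in I_r(t)$.
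\end{proof}

For gauges $f$ and $g$ define
\[
(g\star f)(r)=g(r)\,f\big(r/g(r)\big).
\]
This is again a gauge, because $(u,v)\mapsto vf(u/v)$ is homogeneous of degree one and nondecreasing in each variable. For $g(r)=r^\kappa$ and $f(r)=r^\eta$ it equals $r^{\kappa+\eta-\kappa\eta}$.

\begin{theorem}\label{cont}
Assume Hypothesis \ref{h2}, and let $f,g$ be gauges. If $\nu$ is $f$-continuous, then $\int d\nu(t)\,\mu_t^{g\cc}$ is $(g\star f)$-continuous.
\end{theorem}

\begin{proof}
Since $\nu(Z_f(\nu))=0$, the measure $\nu$ is a countable sum of its restrictions to bounded Borel sets on which $\sup_{r\le1}\nu(I_r(t))/f(r)$ is bounded. So we may assume that $\nu(J)\le Cf(|J|)$ for all intervals $J$.

Similarly, by Lemma \ref{cells}, the set $\{(t,\lambda)\mid\lambda\notin Z_g(\mu_t)\}$ is covered, up to a $\Pi$-null set, by countably many cells on which $\sup_{\eps\le1}\mu_t(I_\eps(\lambda))/g(\eps)$ is bounded. It suffices to prove, for such a cell $B$ and all short intervals $J$, that
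\begin{equation}\label{frost}
\int d\nu(t)\,\mu_t^B(J)\le C\,(g\star f)(|J|).
\end{equation}

Put $u(t)=\mu_t^B(J)/|J|$ and $L=\sup u$. Then $L\le Cg(|J|)/|J|$. Assume $L>0$, and choose $t_0$ with $u(t_0)\ge L/2$. By \eqref{cell}, for $0<v<L$ the set $\{u>v\}$ lies in an interval about $t_0$ of length $C(L/v)^{1/2}L^{-1}$. Since $f(ar)\le af(r)$ for $a\ge1$,
\[
\int d\nu\,u=\int_0^Ldv\,\nu(\{u>v\})\le Cf(1/L)\int_0^Ldv\,(L/v)^{1/2}=2CLf(1/L).
\]
The function $L\mapsto Lf(1/L)$ is nondecreasing, and \eqref{frost} follows.
\end{proof}

\begin{theorem}\label{decomp}
Assume Hypothesis \ref{h2}. Then \eqref{leb} holds. If $\nu$ is $\eta$-regular with $\eta\in[0,1)$, then \eqref{haus} holds for all $\kappa\in[0,1]$.
\end{theorem}

\begin{proof}
{\it Step I: the pure point part.} By \eqref{cell}, for each $\lambda$ and each cell $B$ there is at most one $t$ with $\mu_t^B(\{\lambda\})>0$. Hence $\mu_t(\{\lambda\})>0$ for at most countably many $t$, and $\bar\mu(\{\lambda\})=\int d\nu^{\pp}(t)\,\mu_t(\{\lambda\})$. The measure $\int d\nu^{\pp}\mu_t^{\pp}$ is pure point, so it equals $\bar\mu^{\pp}$.

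{\it Step II: the singular part.} Apply Theorem \ref{cont} with $(f,g)=(1,r)$ and with $(f,g)=(r,1)$. It shows that $\int d\nu\,\mu_t^{\ac}$ and $\int d\nu^{\ac}\mu_t$ are absolutely continuous. It remains to prove that $\int d\nu^{\sing}\mu_t^{\sing}$ is singular.

For $\nu^{\sing}$-a.e.\ $t$ one has $\nu(I_r(t))/r\to\infty$. Fix such a $t$ and $N\ge|t|+1$. Since $\mu_t^{\sing}\ll\omega_t^{\sing}$, Lemma \ref{scales} gives, for $\mu_t^{\sing}$-a.e.\ $\lambda$, points $z_n=\lambda+i\eps_n\to\lambda$ with
\[
y_t(z_n)\to\infty,\qquad1+\|M_t(z_n)\|\le Cy_t(z_n).
\]
Lemma \ref{lower} with $r_n=(Cy_t(z_n))^{-1}$ yields $\bar y_N(z_n)\ge c\,\nu(I_{r_n}(t))/r_n\to\infty$. By \eqref{crit}, $\lambda\in Z_1(\bar\omega_N)$. The measure in question is therefore carried by the Lebesgue null set $\bigcup_NZ_1(\bar\omega_N)$.

{\it Step III: the Hausdorff decomposition.} An $\eta$-regular measure is $\eta$-continuous. By Theorem \ref{cont}, we need only show that $\int d\nu\,\mu_t^{\kappa\sg}$ is $\delta$-singular. For $\kappa=0$ this measure is zero. For $\kappa=1$ the claim follows from Step II, because $\nu$ is singular.

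Let $0<\kappa<1$. For $\nu$-a.e.\ $t$ there is $c>0$ with $\nu(I_r(t))\ge cr^\eta$ for $r\le1$. Fix such a $t$ and $N\ge|t|+1$. For $\mu_t^{\kappa\sg}$-a.e.\ $\lambda$, the function $R^{-\kappa}\omega_t(I_R(\lambda))$ is unbounded as $R\downarrow0$. Choose $\eps_n\in[1/n,1]$ at which its value $L_n$ is at least half its supremum over $[1/n,1]$. Then $L_n\to\infty$, $\eps_n\to0$, and $\omega_t(I_R(\lambda))\le2L_nR^\kappa$ for $\eps_n\le R\le1$. With $z_n=\lambda+i\eps_n$, \eqref{cauchy} and \eqref{poisson} give
\[
1+\|M_t(z_n)\|\le CL_n\eps_n^{\kappa-1},\qquad y_t(z_n)\ge\tfrac12L_n\eps_n^{\kappa-1}.
\]
By Lemma \ref{lower},
\[
\bar y_N(z_n)\ge c\,(L_n\eps_n^{\kappa-1})^{1-\eta}=c\,L_n^{1-\eta}\eps_n^{\delta-1}.
\]
Since $\eta<1$, \eqref{crit} places $\lambda$ in the $h^\delta$-null set $\bigcup_NZ_\delta(\bar\omega_N)$.
\end{proof}

\begin{theorem}\label{prod}
Assume Hypothesis \ref{h2}. Then \eqref{product} holds for $\Pi$-a.e.\ $(t,\lambda)$.
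\end{theorem}

\begin{proof}
Write $m(\eps)=\mu_t(I_\eps(\lambda))$, $r=r(\eps)=\eps/m(\eps)$, and $\ell=\ell(\eps)$. In pointwise estimates, $\eps$ is small and the constants may depend on $(t,\lambda)$. For $\Pi$-a.e.\ $(t,\lambda)$,
\begin{equation}\label{range}
c\eps\le r(\eps)\le C,\quad\text{and hence}\quad\ell(r)\le C\ell.
\end{equation}

{\it Step I: the lower bound.} Fix $N$ and consider points with $|t|\le N-1$. The measure $\int_{[-N,N]}d\nu(s)\,\mu_s$ is absolutely continuous with respect to both $\bar\mu$ and $\bar\omega_N$. Also $\mu_t\ll\omega_t$. Therefore, at $\Pi$-a.e.\ such point, the quotients
\[
\bar\omega_N(I_\eps(\lambda))/\bar\mu(I_\eps(\lambda))\quad\text{and}\quad\omega_t(I_\eps(\lambda))/m(\eps)
\]
have finite positive limits. We may also assume that Lemma \ref{doubling} applies to $\bar\omega_N$ and $\omega_t$ at $\lambda$, and to $\nu$ at $t$. Inserting that lemma into \eqref{poisson} and \eqref{cauchy}, we find for $z=\lambda+i\eps$
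\[
\eps\,\bar y_N(z)\le C\ell^3\,\bar\mu(I_\eps(\lambda)),\qquad
1+\|M_t(z)\|\le C\ell^4/r,\qquad\eps\,y_t(z)\ge c\,m(\eps).
\]
Thus Lemma \ref{lower} applies with radius $r'=c\,\ell^{-4}r$. Moreover, $\nu(I_r(t))\le C\ell^7\nu(I_{r'}(t))$ by Lemma \ref{doubling} and \eqref{range}. Hence
\[
\bar\mu(I_\eps(\lambda))\ge c\,\ell^{-3}m(\eps)\,\nu(I_{r'}(t))\ge c\,\ell^{-10}m(\eps)\,\nu(I_r(t)).
\]

{\it Step II: an integral estimate.} Fix a cell $B$. For large $j$ put $\eps_j=2^{-j}$ and
\[
m_j(t,\lambda)=\mu_t^B(I_{\eps_j}(\lambda)),\qquad
F_j(t,\lambda)=\frac{\bar\mu(I_{\eps_j}(\lambda))}{m_j\,\nu(I_{\eps_j/m_j}(t))}.
\]
For an integer $k$, let $B_{j,k}$ be the part of $B$ where $2^k\le m_j/\eps_j<2^{k+1}$. We claim that
\begin{equation}\label{integral}
\int_{B_{j,k}}d\Pi\,F_j\le C,
\end{equation}
with $C$ independent of $j$ and $k$.

Let $J$ be a half-open dyadic interval of length $\eps_j$, and let $3J$ be the concentric interval of triple length. If $(t,\lambda)\in B_{j,k}$ and $\lambda\in J$, then $J\subset I_{\eps_j}(\lambda)\subset3J$. Consequently,
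\[
\mu_t^B(3J)\ge2^k\eps_j,\qquad\mu_t^B(J)\le2^{k+1}\eps_j.
\]
By the first inequality and \eqref{cell}, all such $t$ lie within $3C_B2^{-k}$ of each other. They are covered by at most $6C_B+1$ intervals $J'$ of length $2^{-k-1}$. By the second inequality,
\[
\Pi\big(B_{j,k}\cap(J'\times J)\big)\le2^{k+1}\eps_j\,\nu(J').
\]
On this set the denominator of $F_j$ is at least $2^k\eps_j\,\nu(J')$, and the numerator is at most $\bar\mu(3J)$. So the set contributes at most $2\bar\mu(3J)$ to the integral. Now sum over $J'$, and over those $J$ that meet the bounded projection of $B$. This proves \eqref{integral}.

{\it Step III: the upper bound.} Multiply \eqref{integral} by $j^{-3}$, and sum over large $j$ and $|k|\le2j$. The sum is finite. For $\Pi$-a.e.\ $(t,\lambda)\in B$ one has $m_j/m(\eps_j)\to1$. By \eqref{range}, the point then lies in some $B_{j,k}$ with $|k|\le2j$ for every large $j$. It follows that $F_j=O(j^3)$ almost everywhere on $B$.

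Given $\eps$, choose $j$ with $\eps\le\eps_j<2\eps$. For small $\eps$ one has $\eps_j/m_j\le4r$. Lemma \ref{doubling} gives $m_j\le C\ell^3m(\eps)$ and $\nu(I_{4r}(t))\le C\ell^3\nu(I_r(t))$. Therefore
\[
\bar\mu(I_\eps(\lambda))\le F_j\,m_j\,\nu(I_{4r}(t))\le C\ell^9\,m(\eps)\,\nu(I_r(t)).
\]
Lemma \ref{cells} completes the proof.
\end{proof}

\begin{corollary}\label{dim}
Assume Hypothesis \ref{h2}. Then \eqref{codim} holds at $\Pi$-a.e.\ $(t,\lambda)$ for which $\nu$ has a local dimension at $t$ or $\mu_t$ has one at $\lambda$.
\end{corollary}

\begin{proof}
Almost everywhere, all the dimensions involved lie in $[0,1]$. If $\nu$ has local dimension $\eta$ at $t$, then $\nu(I_{r(\eps)}(t))=r(\eps)^\eta\eps^{o(1)}$ by \eqref{range}. Thus \eqref{product} gives
\[
\bar\mu(I_\eps(\lambda))=\eps^{\eta+o(1)}\mu_t(I_\eps(\lambda))^{1-\eta}.
\]
If $\mu_t$ has local dimension $\kappa$ at $\lambda$, then $r(\eps)=\eps^{1-\kappa+o(1)}$. In this case \eqref{product} and Lemma \ref{doubling} give
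\[
\bar\mu(I_\eps(\lambda))=\eps^{\kappa+o(1)}\nu(I_{\eps^{1-\kappa}}(t)).
\]
Either relation implies \eqref{codim}.
\end{proof}

Theorems \ref{cont}--\ref{prod} and Corollary \ref{dim}, applied to Example \ref{ex}\,$(ii)$, prove Theorem \ref{main}.

\begin{remark}\label{sharp}
$(i)$ All pairs $\kappa,\eta\in(0,1)$ occur already in rank one. By \cite[Theorem 1.3]{JL99}, there is a rank-one family for which $\mu_t$ has exact Hausdorff dimension $\kappa$ on $(-2,2)$ for Lebesgue a.e.\ $t$. By Fubini's theorem, almost every translate of a given finite $\eta$-regular measure is carried by such $t$. By \eqref{haus}, the corresponding average has exact Hausdorff dimension $\kappa+\eta-\kappa\eta$ on $(-2,2)$.

$(ii)$ The logarithm in \eqref{product} cannot be omitted. Take $H=0$, $V=2$, and $\phi=1$ in $\bbC$. The quotient in \eqref{product} is then $\nu(I_{\eps/2}(t))/\nu(I_\eps(t))$. Let the binary digits of $t$ be independent under $\nu$, with $0$ having probability $1/3$. Put $m=\lfloor c\log n\rfloor$ with $c$ small. By the Borel--Cantelli lemma, the word $1\,0^m\,1\,0$ starts at the $n$th digit for infinitely many $n$, almost surely. Let $x$ be the truncation of $t$ after such an $n$th digit, and let $\eps=2^{-n-m}$. Then $I_{\eps/2}(t)\subset[x,x+2\eps]$ and $I_\eps(t)\supset(x-\eps/4,x)$. The quotient is therefore at most $C2^{-m}\le C|\log\eps|^{-c\log2}$.
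\end{remark}

\section{Perturbations outside the trace class}\label{s5}

Outside the trace class, averaging can produce more regularity than Theorem \ref{main} allows. Our example uses sparse potentials in the tradition of \cite{Pe78}, \cite{KLS98}, \cite{Zl04}, and the second moment method familiar from multiplicative chaos \cite{Ka85}.

\begin{theorem}\label{counter}
Let $s_k\downarrow0$ with $\sum_ks_k=\infty$. Let $\nu$ be a probability measure on $[0,1]$ with $\nu(J)\le C|J|^\eta$ for some $\eta\in(0,1]$ and all intervals $J$. Then there exist a bounded discrete Schr\"odinger operator $H$ in $\ell^2(\bbN)$ and a multiplication operator $V$, with $0<V(k)\le s_k$, such that the spectral measures $\mu_t$ of $H+tV$ and the first basis vector have the following properties on $\Lambda=(-1,1)$.\\
$(i)$ $\bar\mu$ is nonzero and absolutely continuous.\\
$(ii)$ $\mu_t$ is singular for $\nu$-a.e.\ $t$.\\
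$(iii)$ If $s_k=k^{-\theta}$ with $0<\theta<1$, there is $\kappa<1$ such that $\mu_t$ is $\kappa$-singular for $\nu$-a.e.\ $t$.
\end{theorem}

\begin{proof}
{\it Step I: the operators.} After multiplying the sequence by a constant, we may assume $s_1\le1/8$. Choose $0=N_0<N_1<\cdots$ such that
\[
S_n=\sum_{N_{n-1}<k\le N_n}s_k\ge2^n,\qquad\sum_ne_n<\infty,\quad\text{where }e_n=s_{N_{n-1}+1}.
\]
In case $(iii)$ we take $N_n=b^n$, $n\ge1$, with a large integer $b$. Let $q=\eta/10$. Let $u_n,v_n$, $n\in\bbN$, be independent and uniformly distributed on $(0,1)$, and let $\cF_n$ be the $\sigma$-algebra generated by those with index at most $n$. For $N_{n-1}<k\le N_n$ put
\[
(Hf)(k)=f(k+1)+f(k-1)+(u_ns_k+q\delta_{k,N_n})f(k),\qquad V(k)=v_ns_k,
\]
with $f(0)=0$. The potential of $H+tV$ is arbitrarily small on arbitrarily long intervals. So $[-2,2]$ lies in the spectrum, and $\mu_t(\Lambda)>0$ for all $t$.

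Let $f$ solve $(H+tV)f=\lambda f$ with $f(0)=0$, $f(1)=1$, and put
\[
\phi_n=\binom{f(N_n+1)}{f(N_n)},\qquad\widetilde w_n(t,\lambda)=\pi^{-1}\|\phi_n\|^{-2}.
\]
Carmona's formula (\cite{Ca83}; see \cite{KR01} for the discrete case) states that $\widetilde w_n(t,\lambda)\,d\lambda$ are probability measures converging weakly to $\mu_t$. They are the measures of the Herglotz functions obtained by terminating the continued fraction of the Weyl function with the value $i$.

{\it Step II: transfer matrices.} From now on $|\lambda|\le1$ and $t\in[0,1]$. Constants are uniform in $\lambda$, $t$, $n$, and the random variables. For $x=2\cos\vartheta(x)\in[-3/2,3/2]$, with $\vartheta\in(0,\pi)$,
\[
\begin{pmatrix}x&-1\\1&0\end{pmatrix}=F(x)R_{\vartheta(x)}F(x)^{-1},\qquad
F=\begin{pmatrix}\sin\vartheta&\cos\vartheta\\0&1\end{pmatrix},
\]
where $R_\vartheta$ is the rotation by $\vartheta$. Put $\psi_n=F(\lambda)^{-1}\phi_n$, $x_n=u_n+tv_n\in(0,2)$, and
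\[
\Theta_n(x)=\sum_{N_{n-1}<k\le N_n}\vartheta(\lambda-xs_k),\qquad
G=\begin{pmatrix}1&-q/\sin\vartheta(\lambda)\\0&1\end{pmatrix}.
\]
In the product of transfer matrices over the $n$th block, the rotations alternate with factors $F(x')^{-1}F(x)=1+O(|x-x'|)$. Since $s_k$ is monotone, these errors add up to $O(e_n)$. The term $q$ at the site $N_n$ contributes the factor $G$. Thus
\[
\psi_n=G\big(R_{\Theta_n(x_n)}+O(e_n)\big)\psi_{n-1}.
\]
The matrix here has determinant one and bounded norm, and hence a bounded inverse. Let $\varphi_n$ be the polar angle of $\psi_n$. The function $w_n=\|\psi_n\|^{-2}$ is comparable to $\widetilde w_n$, and
\begin{equation}\label{rec}
w_n\le(1+Ce_n)\,p\big(\Theta_n(x_n)+\varphi_{n-1}\big)\,w_{n-1},\qquad
p(\varphi)=\Big\|G\binom{\cos\varphi}{\sin\varphi}\Big\|^{-2}.
\end{equation}

One has $p\le e^{3q}$. The mean $\langle p\rangle$ over a period equals $1$, since $G^{-1}$ preserves the area of the unit disk. As $p$ is not constant, compactness in $\lambda$ gives $\langle p^{1/2}\rangle\le a$ for some fixed $a<1$.

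On $[0,2]$ we have $\Theta_n'\ge S_n/2$ and $|\Theta_n''|\le CS_n$. An integration by parts therefore yields
\begin{equation}\label{osc}
\bigg|\int_Jdx\,\big(h(\Theta_n(x)+\varphi)-\langle h\rangle\big)\bigg|\le C2^{-n},\qquad h\in\{p,p^{1/2}\},
\end{equation}
for all intervals $J\subset[0,2]$ and all $\varphi$. Integrate \eqref{rec}, and its square root, over $u_n$ and iterate. This gives
\begin{equation}\label{moments}
\bbE(w_m\mid\cF_n)\le Cw_n\quad(m\ge n),\qquad\bbE\big(w_n^{1/2}\big)\le Ca^n.
\end{equation}

{\it Step III: the average is absolutely continuous.} Let $t\ne t'$, and denote by $p_n$, $p_n'$ the corresponding factors $p(\cdots)$ in \eqref{rec}. The pair $(u_n+tv_n,u_n+t'v_n)$ is independent of $\cF_{n-1}$. It is uniformly distributed on a parallelogram of area $|t-t'|$ in $[0,2]^2$. Write $p_np_n'-1=(p_n-1)p_n'+(p_n'-1)$, and apply \eqref{osc} on horizontal and vertical sections. We obtain
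\[
\bbE(p_np_n'\mid\cF_{n-1})\le\min\big(e^{6q},\,1+C2^{-n}|t-t'|^{-1}\big).
\]
Use the first bound when $2^{-n}>|t-t'|$ and the second otherwise. Since $6/\log2<9$,
\[
\bbE\big(w_n(t,\lambda)\,w_n(t',\lambda)\big)\le C|t-t'|^{-9q}.
\]
The right side is integrable with respect to $\nu\times\nu$, because $9q<\eta$. By Fatou's lemma, the functions $\int d\nu(t)\,\widetilde w_n(t,\cdot)$ almost surely have a subsequence bounded in $L^2(\Lambda)$. As measures they converge weakly to $\bar\mu$. So $(i)$ holds almost surely.

{\it Step IV: the individual measures are singular.} For fixed $t$, the set $O_n=\{\lambda\in\Lambda\mid\widetilde w_n(t,\lambda)<a^{-n}\}$ is open and is determined by $\cF_n$. Weak convergence gives $\mu_t(O_n)\le\liminf_m\int_{O_n}d\lambda\,\widetilde w_m$. By Fatou's lemma and \eqref{moments},
\[
\bbE\,\mu_t(O_n)\le C\,\bbE\int_{O_n}d\lambda\,w_n
\le Ca^{-n/2}\,\bbE\int_\Lambda d\lambda\,w_n^{1/2}\le Ca^{n/2}.
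\]
Hence, almost surely, $\sum_n\mu_t(O_n)<\infty$ for $\nu$-a.e.\ $t$. For such $t$, the restriction of $\mu_t$ to $\Lambda$ is carried by $Z=\bigcup_m\bigcap_{n\ge m}(\Lambda\setminus O_n)$. Since $|\Lambda\setminus O_n|\le a^n$, we have $|Z|=0$. This proves $(ii)$.

Finally, $1/\widetilde w_n$ is a polynomial in $\lambda$ of degree $2N_n$, so $\Lambda\setminus O_n$ has at most $N_n$ components $J$. If $N_n=b^n$, H\"older's inequality gives $\sum_J|J|^\kappa\le(b^{1-\kappa}a^\kappa)^n$. This tends to zero for $\kappa<1$ close to $1$. Then $h^\kappa(Z)=0$, which proves $(iii)$.
\end{proof}

Take for $\nu$ the Cantor measure. Every operator ideal strictly larger than $\cB_1$ contains a compact operator with nonsummable singular values $s_k$, and hence contains the operator $V$ above. So the first identity in \eqref{leb} fails in that ideal. Given $p>1$, choose $\theta\in(1/p,1)$. Then $V\in\cB_p$, and $(i)$ and $(iii)$ contradict each of \eqref{product}, \eqref{codim}, and \eqref{haus}.

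These examples do not contradict the one-sided conclusion of Theorem \ref{cont}. We have not determined its best form in $\cB_p$, $p>1$, nor the best power of the logarithm in \eqref{product}.

\end{document}
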